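\documentclass[a4paper,12pt]{article}
\usepackage{amsmath,amssymb,amsthm}

\def\A{{\mathcal{A}}}
\def\G{{\mathcal{G}}}
\def\O{{\mathcal{O}}}
\def\C{{\mathbb{C}}}
\def\Z{{\mathbb{Z}}}
\def\P{{\mathbb{P}}}
\def\p{{\partial}}
\def\oM{{\overline{M}}}
\DeclareMathOperator{\Der}{Der}
\DeclareMathOperator{\rk}{rk}
\DeclareMathOperator{\pd}{pd}
\DeclareMathOperator{\Tor}{Tor}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{cor}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{conj}[theorem]{Conjecture}
\newtheorem{define}[theorem]{Definition}

\title{Linear resolutions for deformed Weyl arrangements of the types $A$, $D$ and $E$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The extended Catalan and Shi arrangements are the cases $k=0,1$ of the
deformations $\A^{[-j,j+k]}$ of a Weyl arrangement. For larger $k$, Abe,
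Faenzi and Vall\`es, following Yoshinaga, conjectured that the graded Betti
numbers of the logarithmic derivation module are invariant under the shift of
$j$ and under duality, and they predicted its projective dimension. We prove
this conjecture for $k=3$, for every simply laced root system and every $j$,
by determining the minimal free resolution. The resolution is linear. We also
show that linearity stops here: in the type $D_4$ it fails for every $k\ge4$.
\end{abstract}

{\footnotesize {\it Keywords:} Hyperplane arrangement, Shi arrangement, Linial
arrangement, Logarithmic derivations, Linear resolution, Weyl group}

{\footnotesize {\it 2020 MSC:} 32S22, 20F55, 13D02}

\section{Introduction}

Let $\Phi$ be an irreducible crystallographic root system of rank $\ell$, with
positive system $\Phi^+$, Weyl group $W$ and Coxeter number $h$. We regard the
roots as linear forms on a complex vector space $V$ of dimension $\ell$, and
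put $S=\C[V]$ and $S_z=S[z]$. For integers $j\ge-1$ and $k\ge0$, the
\textbf{deformed Weyl arrangement} $\A^{[-j,j+k]}$ consists of the affine
hyperplanes
\[
\{\alpha=s\}\qquad(\alpha\in\Phi^+,\ s\in\Z,\ -j\le s\le j+k).
\]
The logarithmic derivation module of its cone is the direct sum of the module
generated by the Euler derivation and
\[
D_0^{j,k}=\{\theta\in\Der(S_z)\mid\theta(z)=0,\
\theta(\alpha)\in(\alpha-sz)S_z\text{ for all such }\alpha,s\}.
\]
Derivations are graded by polynomial degree, and $M^*$ denotes the dual of an
$S_z$-module $M$.

The cases $k=0$ and $k=1$ are the \textbf{extended Catalan} and
\textbf{extended Shi arrangements}. Yoshinaga \cite{Y1} proved that their
modules are free, using Terao's theorem on Coxeter multiarrangements \cite{T}.
Explicit bases were found by Abe and Suyama \cite{AS} in the type $A_2$, by
Suyama and Yoshinaga \cite{SY} in the type $A_\ell$, and recently by Suyama
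\cite{S} in all types.

For $k\ge2$ freeness is lost, and the problem of finding a basis becomes that
of finding a minimal free resolution. This range contains the
\textbf{extended Linial arrangements}, for which $j=-1$. The characteristic
polynomials still have the two symmetries seen in the free cases, a shift by
$h$ and a functional equation \cite{PS,Y3}. Yoshinaga \cite{Y2} asked whether
the modules have them too. Abe, Faenzi and Vall\`es showed that one cannot
expect isomorphisms, and proposed the following.

\begin{conj}[{\cite[Conjecture 1]{AFV}}]\label{conj}
Let $k\ge1$ and $j\ge0$.
\begin{enumerate}
\item[(i)] $D_0^{j,k}$ and $D_0^{j+1,k}(h)$ have the same graded Betti numbers.
\item[(ii)] $D_0^{j,k}$ and $(D_0^{j,k})^*(-h(2j+k+1))$ have the same graded
Betti numbers.
\item[(iii)] $\pd D_0^{j,k}=\min(\ell-1,k-1)$.
\item[(iv)] In the type $A_\ell$, the resolution of $D_0^{j,k}$ is linear.
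\end{enumerate}
\end{conj}

They proved it in the type $A_2$. Abe and Faenzi \cite{AF} proved that the
projective dimension is one when $\Phi$ is simply laced and $k=2$, and obtained
explicit resolutions in the types $A_3$ and $B_2$. Our main result settles the
first case in which the predicted projective dimension exceeds one, for all
simply laced root systems and with no exceptional value of $j$.

\begin{theorem}\label{main}
Let $\Phi$ be of the type $A_\ell$, $D_\ell$ or $E_\ell$ with $\ell\ge2$, and
let $j\ge-1$. Put $N=|\Phi^+|$ and $d=h(j+3)-2$, and let $\nu=N(h-2)/3$ be the
number of subsystems of the type $A_2$. Then each of $D_0^{j,3}$ and
$(D_0^{j,3})^*(-h(2j+4))$ has a minimal free resolution
\[
0\to S_z(-d-2)^{\nu-N+\ell}\to S_z(-d-1)^{2\nu}\to S_z(-d)^{\nu+N}.
\]
In particular, Conjecture \ref{conj} holds for $k=3$ and all simply laced root
systems.
\end{theorem}

For example, the Betti numbers are $(28,32,8)$ for $D_4$, $(156,240,90)$ for
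$E_6$, $(399,672,280)$ for $E_7$ and $(1240,2240,1008)$ for $E_8$. Thus
linearity, which was predicted in the type $A$, holds in the types $D$ and $E$
as well when $k=3$. The next result shows that this does not persist.

\begin{theorem}\label{sharp}
Let $\Phi$ be of the type $D_4$, $j\ge-1$ and $k\ge4$. Then $D_0^{j,k}$ has
minimal generators in at least two different degrees. Hence its resolution is
not linear.
\end{theorem}

We do not prove Conjecture \ref{conj} for $k\ge4$, nor for root systems with
two root lengths.

The proof of Theorem \ref{main} identifies the image of the Ziegler
restriction \cite{Z}. This image is smaller than the module of the
multiarrangement. We show that it is a $W$-stable module $G_k$, defined by
prescribing the order of contact along every irreducible flat and not only
along the hyperplanes. Differentiation maps $G_{k-1}$ to $G_k$, and Euler's
identity then gives a homotopy which forces $G_k$ to have a linear resolution.
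In large rank, the cohomological argument of \cite{Y1} lifts $G_k$ to the cone.
In rank at most four we lift the generators directly, using the ideal-Shi
arrangements of Abe and Terao \cite{AT}. Allowing negative multiplicities lets
us treat a module and its dual together; compare \cite{AY}. The argument passes
through the case $k=2$, and so recovers the projective dimension found in
\cite{AF}.

Section 2 sets up the modules and recalls the freeness theorems that we use.
Section 3 constructs $G_k$ and finds its resolution. Section 4 proves Theorems
\ref{main} and \ref{sharp}.

\section{Preliminaries}

From now on $\Phi$ is simply laced. We identify $V$ with $V^*$ by the invariant
inner product with $(\alpha,\alpha)=2$, so that
\begin{equation}\label{trace}
\sum_{\alpha\in\Phi^+}(\alpha,u)^2=h\,(u,u)\qquad(u\in V).
\end{equation}
In particular, each root lies in $h-2$ subsystems of the type $A_2$. We write
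$\alpha_i$ for the simple roots, $\varpi_i$ for the fundamental coweights,
$\tilde\alpha$ for the highest root and $e_i$ for the exponents.

A \textbf{subsystem} will mean an irreducible root system $\Psi$ that is the
intersection of $\Phi$ with a linear subspace. Its Coxeter number is $h_\Psi$,
its span is $V_\Psi$, and $X_\Psi=V_\Psi^\perp$. We abbreviate $\{\pm\alpha\}$
to $\alpha$. A \textbf{field} is a $V$-valued rational function $\theta$. We
put $\theta(\gamma)=(\theta,\gamma)$, and write $\theta_\Psi$ for the
orthogonal projection of $\theta$ to $V_\Psi$. The derivative $\p_v\theta$ is
taken componentwise.

We use the convention $\prod_{s=u}^{v}c_s=\prod_{s=v+1}^{u-1}c_s^{-1}$ for
$v<u$.

\begin{define}
Fix $b\in\Z$. Let $J$ assign to each $\alpha\in\Phi^+$ an interval
$J_\alpha=[p_\alpha,q_\alpha]$ with integral end points, and put
\[
\pi_\alpha=\prod_{s=q_\alpha-b}^{p_\alpha+b}(\alpha-sz).
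\]
Let $M(J)$ be the $S_z$-module of fields $\theta$ on $V\times\C$ that are
regular away from the hyperplanes $\{\alpha=sz\}$, $s\in\Z$, and such that
$\theta(\alpha)/\pi_\alpha$ and all $\theta(\gamma)$ with $\gamma\perp\alpha$
are regular at the generic point of each $\{\alpha=sz\}$. If $J_\alpha=[0,k]$
for all $\alpha$, we write $M_k$ or $M_k(b)$ for $M(J)$.
\end{define}

These modules are graded, finitely generated and reflexive. Duality replaces
$\pi_\alpha$ by $\pi_\alpha^{-1}$, as one checks in codimension one. Therefore
\begin{equation}\label{dual}
D_0^{j,k}=M_k(j+k),\qquad (D_0^{j,k})^*=M_k(-j-1).
\end{equation}
We call $(b,k)$ \textbf{admissible} if $k\ge1$ and either $b\ge k-1$ or
$b\le0$. For $b\le0$, the elements of $M_k$ are logarithmic $1$-forms. The
following properties are immediate.
\begin{enumerate}
\item[(M1)] If $J_\alpha\subset J'_\alpha$ for all $\alpha$, then
$M(J)\subset M(J')$.
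\item[(M2)] Multiplication by $\alpha-(p_\alpha+b+1)z$ maps $M(J)$ into the
module in which $J_\alpha$ is replaced by $[p_\alpha+1,q_\alpha]$.
Multiplication by $\alpha-(q_\alpha-b-1)z$ does the same for
$[p_\alpha,q_\alpha-1]$.
\item[(M3)] For a coweight $v$, the translation
$(t_v\theta)(x,z)=\theta(x-zv,z)$ maps $M(J)$ isomorphically onto the module
with intervals $J_\alpha+\alpha(v)$. The group $W$ also permutes the modules,
with the convention $J_{-\alpha}=-J_\alpha$.
\end{enumerate}

For $m\in\Z$, let $D(m)$ be the $S$-module of fields $\theta$ on $V$ that are
regular away from the reflecting hyperplanes, and such that
$\theta(\alpha)/\alpha^m$ and all $\theta(\gamma)$ with $\gamma\perp\alpha$ are
regular at the generic point of each $\ker\alpha$. For $m\ge0$ this is the
module of the Coxeter multiarrangement, and $D(-m)$ is its dual.

Write $\bar\theta=\theta|_{z=0}$. The kernel of this restriction on $M(J)$ is
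$zM(J)$, so its image $\oM(J)$ has the same graded Betti numbers over $S$ as
$M(J)$ has over $S_z$. For $\theta\in M(J)$, the order of $\bar\theta(\alpha)$
along $\ker\alpha$ is at least $2b+1-(q_\alpha-p_\alpha)$. In particular
$\oM_k\subset D(2b+1-k)$.

All these modules localize well. Let $x\in V$, let $\Psi_1,\dots,\Psi_r$ be the
components of $\{\alpha\in\Phi\mid\alpha(x)=0\}$, and let $X$ be their common
kernel. Conditions along subspaces that miss $(x,0)$ disappear in the local
ring, and each remaining condition involves only one $\Psi_i$. Hence
\begin{equation}\label{loc}
\oM(J)_x=\bigoplus_i\bigl(\oM(J|_{\Psi_i})\otimes S_x\bigr)\oplus(X\otimes S_x),
\end{equation}
where the $i$-th tensor product is taken over $\C[V_{\Psi_i}]$. The same holds
for $D(m)$.

\begin{prop}\label{known}
\begin{enumerate}
\item[(1)] \textup{(\cite{T})} For $n\in\Z$, the module $D(2n)$ is free with a
basis in degree $nh$, and $D(2n+1)$ is free with a basis in degrees $nh+e_i$.
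\item[(2)] \textup{(\cite{AT})} Let $n\ge1$, and let $I$ be the set of positive
roots of a standard parabolic root subsystem, possibly reducible, with
exponents $m_1,\dots,m_\ell$ \textup{(}padded with zeros\textup{)}. Add to
$\A^{[1-n,n]}$ the hyperplanes $\{\alpha=-n\}$, $\alpha\in I$, or delete from
it the hyperplanes $\{\alpha=n\}$, $\alpha\in I$. Then the module $D_0$ of the
cone is free, with a basis in degrees $nh+m_i$ or $nh-m_i$ respectively.
\end{enumerate}
\end{prop}

For negative $n$, part (1) follows from Terao's theorem by duality, since
$e_i\mapsto h-e_i$ permutes the exponents.

Suppose that $\ell\ge2$. By (1), $D(2b-1)$ has a nonzero element $\zeta$ of
least degree $h(b-1)+1$, unique up to a scalar. The line $\C\zeta$ is
$W$-stable. Each $\zeta(\alpha)$ has order exactly $2b-1$ along $\ker\alpha$,
since otherwise $\zeta$ would lie in $D(2b)$.

For a real point $p$, put $\Phi_p=\{\alpha\in\Phi\mid\alpha(p)\in\Z\}$ and
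\[
J(p)_\alpha=\bigl[\lceil\alpha(p)\rceil-1,\ \lfloor\alpha(p)\rfloor+1\bigr].
\]

\begin{lemma}\label{face}
Suppose that the face of the affine Weyl arrangement containing $p$ has a
coweight in its closure. Then $M(J(p))$ is free with a basis in degrees
$hb-m_i$, where the $m_i$ are the exponents of $\Phi_p$ padded with zeros.
\end{lemma}

\begin{proof}
The intervals $J(p)$ are constant on the face. By (M3) we may assume that $p$
is dominant and close to $0$. Then $J(p)_\alpha$ is $[-1,1]$ on a set $I$ as in
Proposition \ref{known}(2), and $[0,1]$ elsewhere. For $b>0$ the module is that
of the deletion with $n=b$. For $b<0$ it is the dual of that of the addition
with $n=-b$. For $b=0$ it is the module of logarithmic $1$-forms of the Coxeter
arrangement $I$, extended to $S_z$.
\end{proof}

The hypothesis holds for all faces in the type $A$. In the type $D_4$ it holds
for all faces of positive dimension, because four of the five vertices of an
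alcove are coweights. Taking $p=0$, we see that $\zeta$ lifts to the module
with all intervals equal to $[-1,1]$.

The next lemma is an instance of Terao's polynomial $B$ (see
\cite[Chapter 4]{OT}). In the type $A_2$ it gives three of the unstable lines
of \cite{AFV}, once the cyclic symmetry is taken into account.

\begin{lemma}\label{rho}
Let $(b,k)$ be admissible with $k\ge2$, and let $\alpha$ be a simple root. Put
\[
H=\{\alpha=(k-b-1)z\},\qquad B=\prod_\beta\prod_{s=1}^b(\beta-sz),
\]
where $\beta$ runs over the $h-2$ positive roots with $\alpha+\beta\in\Phi$.
Then
\[
\rho_k(\theta)=\frac{\theta(\alpha)}{\pi_\alpha B}\Big|_H
\]
defines a nonzero map $M_k\to\C[H]$ that lowers degrees by $hb+1-k$. Its kernel
is the module obtained by replacing $J_\alpha=[0,k]$ with $[0,k-1]$.
\end{lemma}

\begin{proof}
Only the regularity of $\rho_k(\theta)$ needs proof, and we check it in
codimension one on $H$. It is clear along $z=0$. Let $Y$ be another prime
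divisor of $H$. Besides $H$, at most two hyperplanes $\{\gamma=sz\}$ contain
$Y$. If there are two, their directions are $\beta$ and $\alpha+\beta$ with
$\beta$ as above.

Let $b\ge k-1$. Both hyperplanes belong to the arrangement exactly when
$Y=H\cap\{\beta=sz\}$ with
\[
s\in[k-b,b]\cap[1,2b+1-k]=[1,b].
\]
Then $\theta(\alpha)=\theta(\alpha+\beta)-\theta(\beta)$ vanishes on $Y$.

Let $b\le0$. Up to a scalar and a power of $z$, the function
$\theta(\alpha)/\pi_\alpha$ on $H$ is the residue of the logarithmic form
$\theta$. Near $Y$, the logarithmic forms are generated by the regular forms,
the forms $dl/l$ for the polar hyperplanes $l=0$ through $Y$, and, if there are
three such hyperplanes, the form $(l_1dl_2-l_2dl_1)/l_1l_2l_3$. So the residue
has at most a simple pole along $Y$, and it has one only if
$Y=H\cap\{\beta=sz\}$ with
\[
s\in[b+1,k-b-1]\cap[2b+2-k,0]=[b+1,0].
\]
In both cases these are precisely the factors of $B$.
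\end{proof}

Finally we recall Yoshinaga's lifting argument \cite{Y1} in the form that we
need.

\begin{lemma}\label{lef}
Let $G$ be a finitely generated graded $S$-module of depth at least three
that contains $\oM(J)$ with finite colength. Then $\oM(J)=G$.
\end{lemma}

\begin{proof}
Let $\mathcal E$ be the sheaf of $M(J)$ on $\P^\ell$. Its restriction to $z=0$
is the sheaf $\G$ of $G$, and $H^1(\G(e))=0$ for all $e$. So multiplication by
$z$ maps $H^1(\mathcal E(e-1))$ onto $H^1(\mathcal E(e))$. These groups vanish
for $e\ll0$ because $\mathcal E$ is reflexive, and hence they vanish for all
$e$. Thus $M(J)_e=H^0(\mathcal E(e))$ maps onto $H^0(\G(e))=G_e$.
\end{proof}

\section{Orders of contact along flats}

Fix $b$. For a subsystem $\Psi$ put $d_\Psi=h_\Psi b+1-k$, and write
$d=d_\Phi$.

\begin{define}
Let $G_k=G_k(\Phi)$ be the graded submodule of $D(2b+1-k)$ consisting of the
fields $\theta$ such that, for every subsystem $\Psi$ including $\Phi$, the
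order of $\theta_\Psi$ along $X_\Psi$ is at least $d_\Psi$. Let $P_k(\Phi)$ be
its part of degree $d$, and let $\G_k$ be its sheaf on $\P(V)$.
\end{define}

The module $G_k$ vanishes in degrees less than $d$. It localizes as in
\eqref{loc}, for the same reason. Proposition \ref{known}(1), applied to every
$\Psi$, gives $G_1=D(2b)$. Differentiation lowers each order by at most one, so
\begin{equation}\label{diff}
G_{k-1}\subset G_k,\qquad\p_vG_{k-1}\subset G_k\qquad(v\in V).
\end{equation}
If $\ell\ge2$, the conditions for proper subsystems can be tested on $\P(V)$,
and therefore
\begin{equation}\label{trunc}
G_k=\bigoplus_{e\ge d}H^0(\G_k(e)).
\end{equation}

Let $\theta\in G_k$, and let $\Psi$ be a subsystem. Localize at the generic
point of $X_\Psi$ and expand in the normal directions. This gives
\[
\theta_\Psi=\sum_{e\ge d_\Psi}\theta_{\Psi,e},\qquad
\theta_{\Psi,e}\in G_k(\Psi)_e\otimes\C(X_\Psi).
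\]
Put $\Delta_\Psi=\prod_{\Psi'}l_{\Psi'}^{\,h_{\Psi'}-h_\Psi}$. Here $\Psi'$ runs
over the subsystems of rank $\rk\Psi+1$ containing $\Psi$, and $l_{\Psi'}$ is a
linear form on $X_\Psi$ that defines $X_{\Psi'}$. Applying \eqref{trace} to
$u\in V_\Psi$, for $\Phi$, $\Psi$ and each $\Psi'$, gives
$\deg\Delta_\Psi=h-h_\Psi$.

\begin{lemma}\label{lead}
The formula $\lambda_\Psi(\theta)=\Delta_\Psi^{-b}\,\theta_{\Psi,d_\Psi}$
defines a homogeneous $S$-linear map
\[
\lambda_\Psi:G_k\to P_k(\Psi)\otimes\C[X_\Psi](-d),
\]
where $P_k(\Psi)$ is placed in degree zero.
\end{lemma}

\begin{proof}
Poles can occur only along a hyperplane $Y=X_\Psi\cap\ker\alpha$ of $X_\Psi$,
with $\alpha\notin\Psi$. The roots vanishing on $Y$ form either $\Psi\times A_1$
or a subsystem $\Psi'$ as above. In the first case, localization shows that
$\theta_{\Psi,d_\Psi}$ is regular along $Y$.

In the second case, near the generic point of $Y$, the field $\theta_{\Psi'}$
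is a combination with regular coefficients of homogeneous elements
$\eta\in G_k(\Psi')$. Each $\eta_{\Psi,d_\Psi}$ is an element of $P_k(\Psi)$
times $l_{\Psi'}^{\deg\eta-d_\Psi}$. The exponent is at least
$d_{\Psi'}-d_\Psi=(h_{\Psi'}-h_\Psi)b$. So $\lambda_\Psi(\theta)$ is a
polynomial. Its degree is $\deg\theta-d_\Psi-(h-h_\Psi)b=\deg\theta-d$.
\end{proof}

For $k\ge2$, let $F^r\subset G_k$ be the common kernel of the $\lambda_\Psi$
with $\rk\Psi<r$. Then
\[
G_k=F^1\supset F^2\supset\dots\supset F^{\ell+1}=G_{k-1}.
\]
Put $C_k(\Phi)=F^\ell\cap P_k(\Phi)$. It has dimension one if $\ell=1$, and
\begin{equation}\label{C}
C_k(\Phi)=H^0(\G_{k-1}(d))\qquad\text{if }\ell\ge2.
\end{equation}
A lower bound for the order along $X_{\Psi_0}$, where $\Psi_0\subset\Psi$,
passes to each term of the expansion along $X_\Psi$. Hence the $\lambda_\Psi$
induce injections
\begin{equation}\label{gr}
F^r/F^{r+1}\longrightarrow
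\bigoplus_{\rk\Psi=r}C_k(\Psi)\otimes\C[X_\Psi](-d).
\end{equation}

\begin{prop}\label{linear}
Let $(b,k)$ be admissible, with $k\le3$ if $b=0$. Then $G_k$ has a linear
resolution with generators in degree $d$, and $\pd G_k\le k-1$. If $k\ge2$, the
maps \eqref{gr} are isomorphisms, and $C_k(\Psi)=0$ whenever $\rk\Psi\ge k$.
\end{prop}

\begin{proof}
We use induction on $k$ and on the rank. The cases $k=1$ and $\ell=1$ are
clear, so let $k,\ell\ge2$.

If $\rk\Psi\ge k$, then $G_{k-1}(\Psi)$ has depth at least two. It therefore
equals the module of twisted sections of its sheaf. It vanishes in degree
$d_\Psi$, so $C_k(\Psi)=0$ by \eqref{C}. Since $\pd\C[X_\Psi]=\rk\Psi$, the
bound on $\pd G_k$ will follow once \eqref{gr} is known to be onto. For $r=\ell$
it is onto by definition.

\textit{The case $b\ne0$.} Let $x\ne0$, and let $\Psi'$ be a component of the
root system of $x$. For $\Psi\subset\Psi'$, the polynomials $\Delta_\Psi$ formed
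in $\Phi$ and in $\Psi'$ differ by a unit at $x$. By localization and the
induction on the rank, the maps \eqref{gr} thus induce isomorphisms of sheaves
on $\P(V)$. So $\G_k/\G_{k-1}$ is an iterated extension of sheaves
$\O_{\P(X_\Psi)}(-d)$, and it is $d$-regular. It follows that the inclusion
induces surjections
\[
\iota:H^i(\G_{k-1}(d-i))\to H^i(\G_k(d-i))\qquad(1\le i\le\ell-1).
\]

Let $x_1,\dots,x_\ell$ be coordinates on $V$. By \eqref{diff} and the Leibniz
rule, the derivatives $\p/\p x_n$ map the \v Cech complex of $G_{k-1}$ to that
of $G_k$. On homogeneous fields of degree $e$, Euler's identity reads
\[
\sum_n\frac{\p}{\p x_n}\circ x_n=e+\ell.
\]
Hence $(d-i+\ell)\,\iota$ factors through $H^i(\G_{k-1}(d+1-i))^{\oplus\ell}$.
This group is zero, because $\G_{k-1}$ is $(d+1)$-regular by induction. The
scalar $d-i+\ell$ is not zero: if $b\ge k-1$ then $d\ge0$, and if $b<0$ then
$d<-h<-\ell$. So $\iota=0$, and $\G_k$ is $d$-regular. By \eqref{trunc}, $G_k$
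has a linear resolution; see \cite[Chapter 4]{E}.

The sheaf of $F^{r+1}$ is an iterated extension of $\G_{k-1}$ and sheaves
$\O_{\P(X_\Psi)}(-d)$. So its twist by $d$ has no $H^1$. For $r<\ell$ this shows
that \eqref{gr} is onto in degree $d$, and the target is generated in that
degree.

\textit{The case $b=0$, $k\in\{2,3\}$.} Write $\vec\alpha$ for the constant
field $\alpha$. The space $C_k(\alpha)$ is spanned by
$\vec\alpha/\alpha^{k-1}$. For $k=3$ and $\Psi$ of the type $A_2$ with simple
roots $\alpha,\beta$, the space $C_3(\Psi)$ is spanned by
$(\alpha\vec\beta-\beta\vec\alpha)/\alpha\beta(\alpha+\beta)$, by \eqref{C}.
Each of these fields lies in $G_k(\Phi)$. It is killed by the $\lambda_{\Psi'}$
for all other subsystems $\Psi'$ of the same or smaller rank. So \eqref{gr} is
onto, and $G_k/G_{k-1}$ has a linear resolution.

It remains to see that $\Tor_i(G_{k-1},\C)\to\Tor_i(G_k,\C)$ is zero for
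$i\le k-2$. For $i=0$ this holds because $G_{k-1}$ is generated by the fields
$\vec\alpha/\alpha^{k-2}=\alpha\cdot\vec\alpha/\alpha^{k-1}$. Let $k=3$ and
$i=1$. The linear syzygies among the $\vec\alpha/\alpha$ correspond to the
linear relations among the positive roots. These are spanned by the relations
inside subsystems $\Psi$ of the type $A_2$. The class of such a relation has
degree $0$, and its image factors through $\Tor_1(G_3(\Psi),\C)$. But
$G_3(\Psi)$ is the truncation in degrees $\ge-2$ of a free module generated in
degree $-3$, so this group is concentrated in degree $-1$.
\end{proof}

\begin{cor}\label{betti}
Let $(b,3)$ be admissible and $d=hb-2$. Then $G_3$ has a minimal free
resolution
\[
0\to S(-d-2)^{\nu-N+\ell}\to S(-d-1)^{2\nu}\to S(-d)^{\nu+N}.
\]
\end{cor}

\begin{proof}
For $\Psi$ of the type $A_2$, \eqref{C} identifies $C_3(\Psi)$ with the part of
$D(2b-1)$ of degree $3b-2$. This space has dimension one. So
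$(1-t)^\ell$ times the Hilbert series of $G_3$ is
\[
\ell t^{d+2}+Nt^{d+1}(1-t)+Nt^d(1-t)+\nu t^d(1-t)^2 .
\]
The four terms come from $G_1$, from $G_2/G_1$, and from the two layers of
$G_3/G_2$. As the resolution is linear, this determines it.
\end{proof}

We fix notation for some generators. Let $k\in\{2,3\}$. The space
$F^{k-1}\cap P_k(\Phi)$ has a basis indexed by the subsystems $\Psi$ of rank
$k-1$. The basis element $\xi_\Psi$ is characterized, up to a scalar, by
$\lambda_\Psi(\xi_\Psi)\ne0$ and the vanishing of all other $\lambda_{\Psi'}$
with $\rk\Psi'\le k-1$. Thus the $\xi_\alpha$ form a basis of $P_2(\Phi)$.

The function $\xi_\alpha(\beta)$ has order at least $2b$ along $\ker\beta$ for
$\beta\ne\alpha$, and exactly $2b-1\ne0$ for $\beta=\alpha$. So, in $G_3$,
\begin{equation}\label{rank1}
\lambda_\beta(\p_v\xi_\alpha)\ne0\iff\beta=\alpha\text{ and }\alpha(v)\ne0.
\end{equation}
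Consequently, for any choice of $v_\alpha$ with $\alpha(v_\alpha)\ne0$, the
fields $\p_{v_\alpha}\xi_\alpha$ and the $\xi_\Psi$ with $\Psi$ of the type
$A_2$ form a basis of $P_3(\Phi)$.

\section{The image of the Ziegler restriction}

The key result is the following.

\begin{theorem}\label{key}
If $(b,k)$ is admissible and $k\le3$, then $\oM_k=G_k$.
\end{theorem}

We use induction on $k$ and on the rank. The case $\ell=1$ is immediate. For
$k=1$, apply Lemma \ref{face} to a point of the fundamental alcove: the modules
$\oM_1\subset D(2b)$ are free with the same degrees.

So let $k\in\{2,3\}$ and $\ell\ge2$, and assume the theorem for smaller $k$ and
for smaller rank. By \eqref{loc}, the submodules $\oM_k$ and $G_k$ of
$D(2b+1-k)$ define the same sheaf $\G_k$ on $\P(V)$. We complete the induction
in the next three propositions.

\begin{prop}\label{upper}
We have $\oM_k\subset G_k$, with equality if $\ell\ge k+2$.
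\end{prop}

\begin{proof}
By Proposition \ref{linear}, $G_k$ has depth at least $\ell-k+1$. So the
second claim follows from the first and Lemma \ref{lef}. By \eqref{trunc}, the
first claim amounts to the vanishing of $\oM_k$ in degrees less than $d$. If
$\ell\ge k+1$, then $G_k$ has depth at least two, and $H^0(\G_k(e))=0$ for
$e<d$. This leaves the type $A_2$ with $k=2,3$, and the type $A_3$ with $k=3$.

Suppose that $\theta\in M_k$ is homogeneous of degree less than $d$, with
$\bar\theta\ne0$. In the standard coordinates of the type $A_{n-1}$, the map
\[
(x_1,\dots,x_n)\mapsto(x_n+kz,x_1,\dots,x_{n-1})
\]
preserves $M_k$. It permutes the forms
$\alpha_1,\dots,\alpha_\ell,kz-\tilde\alpha$ cyclically. By Lemma \ref{rho} and
this symmetry,
\begin{equation}\label{extra}
\theta\in M(J),\qquad J_{\alpha_i}=[0,k-1],\quad J_{\tilde\alpha}=[1,k],
\end{equation}
with the other intervals unchanged. In the type $A_2$ this gives
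$\bar\theta\in D(2b+2-k)$. That module vanishes in degrees less than $d$, a
contradiction.

Consider the type $A_3$ with $k=3$, so that $d=4b-2$. Each $\lambda_\alpha$
sends the section $\bar\theta$ of $\G_3$ to a section of negative degree on a
projective line. Hence $\bar\theta\in D(2b-1)$, and we may assume that
$\bar\theta=\zeta$. Expand
\[
\theta=\zeta+z\theta'+O(z^2).
\]
For each $\alpha\in\Phi^+$, write $\theta(\alpha)=\pi_\alpha g$, where
$\pi_\alpha$ is formed with $[0,3]$. Then $\bar g$ vanishes on $\ker\alpha$, so
$\theta'(\alpha)$ has order at least $2b-2$. Thus $\theta'$ lies in the part of
$D(2b-2)$ of degree $4b-4$, which has dimension three.

The map $v\mapsto\p_v\zeta$ takes $V$ into this space. It is not zero, because
$\deg\zeta=4b-3\ne0$, and its kernel is $W$-stable. So it is an isomorphism,
and $\theta'=-\p_v\zeta$ for some $v$.

Now let $\alpha$ be a simple root and $c=1$, or let $\alpha=\tilde\alpha$ and
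$c=2$. By \eqref{extra},
\[
\theta(\alpha)=g\prod_{s=c-b+1}^{c+b-1}(\alpha-sz)
=g\bigl(\alpha^{2b-1}-(2b-1)cz\alpha^{2b-2}+O(z^2)\bigr).
\]
Here $g$ is regular at the generic point of $\{\alpha=z=0\}$. It does not
vanish there, since $\zeta(\alpha)$ has order exactly $2b-1$. Comparing the
coefficients of $\alpha^{2b-2}$ in $\theta'(\alpha)=-\p_v\zeta(\alpha)$ gives
$\alpha(v)=c$. So $\alpha_i(v)=1$ for $i=1,2,3$, while $\tilde\alpha(v)=2$.
This is impossible.
\end{proof}

It remains to lift the generators of $G_k$ when $\ell\le k+1$. Only the types
$A_\ell$ and, for $k=3$, the type $D_4$ occur. We have two sources of lifts.

\textit{Faces.} Let $\Psi$ have rank $k-1$, and suppose that there is a real
point $p$ with
\begin{equation}\label{interior}
\Phi_p=\Psi,\qquad0<\alpha(p)<k\quad\text{for all }\alpha\in\Phi^+.
\end{equation}
Then $M(J(p))\subset M_k$. By Lemma \ref{face}, $\oM(J(p))$ has a nonzero
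element of degree $hb-(k-1)=d$, and it lies in $G_k$ by Proposition
\ref{upper}. For any other subsystem $\Psi'$ of rank at most $k-1$, the
exponents of $\Psi\cap\Psi'$ are less than $k-1$. So \eqref{loc} and Lemma
\ref{face} show that $\lambda_{\Psi'}$ kills this element. Therefore
\begin{equation}\label{lift1}
\xi_\Psi\in\oM(J(p))\subset\oM_k.
\end{equation}

\textit{Differences.} Let $\varpi$ be a minuscule fundamental coweight. By (M1)
and (M3), the operator $(t_\varpi-1)/z$ maps $M_{i}$ into $M_{i+1}$ for every
$i\ge1$. At $z=0$ it reduces to $-\p_\varpi$. For $k=3$ the induction
hypothesis then gives
\begin{equation}\label{lift2}
\p_\varpi\xi_\alpha\in\oM_3\qquad(\alpha\in\Phi^+).
\end{equation}

\begin{prop}\label{typeA}
In the type $A_\ell$, $\oM_k=G_k$.
\end{prop}

\begin{proof}
A subsystem of rank $k-1$ is given by $k$ of the standard coordinates. Give
these the values $k-1,\dots,1,0$. Choose the others generically, so that the
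whole sequence is strictly decreasing and its range is less than $k$. This
point satisfies \eqref{interior}, so all $\xi_\Psi$ lift. For $k=2$ they
generate $G_2$. For $k=3$, all fundamental coweights are minuscule, and
\eqref{lift2} supplies the remaining generators.
\end{proof}

\begin{prop}\label{typeD}
In the type $D_4$, $\oM_3=G_3$.
\end{prop}

\begin{proof}
Let $\alpha_2$ be the branch node, so that $\varpi_1,\varpi_3,\varpi_4$ are
minuscule. The letters $i,m,n$ denote distinct elements of $\{1,3,4\}$. Put
$\mu=\alpha_1+\alpha_2+\alpha_3+\alpha_4$, so that
$\tilde\alpha=\mu+\alpha_2$.

Let $\rho_k$ be the map of Lemma \ref{rho} for $\alpha=\alpha_2$. The roots
$\beta$ in that lemma are $\alpha_1,\alpha_3,\alpha_4,\mu$. Their product on
$\ker\alpha_2$ is $\Delta_{\alpha_2}$, so $\rho_k$ reduces at $z=0$ to
$\lambda_{\alpha_2}$, up to a nonzero scalar. Put
\[
M'=\ker\rho_3\subset M_3,\qquad G'=\ker\lambda_{\alpha_2}\subset G_3.
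\]
Thus $M'$ has $J_{\alpha_2}=[0,2]$ and all other intervals equal to $[0,3]$,
and its restriction $\oM'$ lies in $G'$.

\medskip
\textit{Step 1: all sixteen $\xi_\Psi$ lie in $\oM'$.} The twelve subsystems of
the type $A_2$ that do not contain $\alpha_2$ have simple roots $(\beta,\gamma)$
of one of the forms
\[
(\alpha_i,\ \alpha_2+\alpha_m),\qquad
(\alpha_i,\ \alpha_2+\alpha_m+\alpha_n),\qquad
(\alpha_2+\alpha_i,\ \alpha_2+\alpha_m+\alpha_n).
\]
On the plane $\beta=\gamma=1$, the highest root equals $2+\alpha_2+\alpha_n$,
$2+\alpha_2$ and $2$ respectively. So this plane contains a point $p$
satisfying \eqref{interior}. As $\alpha_2(p)<3/2$, we have
$M(J(p))\subset M'$, and \eqref{lift1} applies.

For the other four subsystems, consider the orthogonal frame
$\Gamma=\{\alpha_1,\alpha_3,\alpha_4,\tilde\alpha\}$. Each of its roots lies in
four subsystems of the type $A_2$, one of which contains $\alpha_2$. So each of
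the sixteen subsystems contains exactly one root of $\Gamma$. For
$\gamma\in\Gamma$, put
\[
\zeta_\gamma=\zeta\prod_{\gamma'\in\Gamma\setminus\{\gamma\}}\gamma'.
\]
Let $v=\varpi_2$ if $\gamma=\tilde\alpha$, and $v=\varpi_2+\varpi_i$ if
$\gamma=\alpha_i$. Then $\alpha_2(v)=1$. Every positive root takes the value
$1$ or $2$ at $v$, except the three roots $\gamma'$, which take the value $0$
or $3$. Lift $\zeta$ to the module with intervals $[-1,1]$, translate by $v$,
and apply (M2) at the three roots $\gamma'$. This shows that
$\zeta_\gamma\in\oM'$.

The field $\zeta_\gamma$ has degree $6b-2=d$ and lies in $D(2b-1)$. So it is a
linear combination of the $\xi_\Psi$. By localization, $\zeta_\Psi$, the
projection of $\zeta$ to $V_\Psi$, has order at least $3b-2$ along $X_\Psi$.
Hence the coefficient of $\xi_\Psi$ is zero if $\Psi$ contains one of the
$\gamma'$, and only the four subsystems through $\gamma$ occur. The reflections
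in the $\gamma'$ generate a group that permutes these four transitively and
preserves $\C\zeta_\gamma$. So all four coefficients are nonzero. Three of
these $\xi_\Psi$ are already in $\oM'$, and therefore so is the fourth.

\medskip
\textit{Step 2: $\oM'=G'$.} Since $\alpha_2(\varpi_i)=0$, both $M_2$ and
$t_{\varpi_i}M_2$ lie in $M'$. So $\oM'$ contains all $\xi_\alpha$ and all
$\p_{\varpi_i}\xi_\alpha$. Every positive root other than $\alpha_2$ is nonzero
on some $\varpi_i$. By \eqref{rank1} and Step 1, $\oM'$ contains the part $P'$
of $G'$ of degree $d$.

Put $u=\p_{\varpi_2}\xi_{\alpha_2}$. Then $G_3=SP'+Su$, and
$\lambda_{\alpha_2}(u)$ is a nonzero constant. So $G'=SP'+S\alpha_2u$. Euler's
identity gives
\[
\alpha_2u=(6b-1)\xi_{\alpha_2}-\sum_{i\in\{1,3,4\}}\alpha_i\,\p_{\varpi_i}\xi_{\alpha_2}\in\oM'.
\]

\medskip
\textit{Step 3: $z^2\in\rho_3(M_3)$.} Since $\oM_2=G_2$, there is a homogeneous
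$\eta\in M_2$ with $\rho_2(\eta)=1$. Consider the four pairs
\[
(v,l)=\bigl(\varpi_2,\ \tilde\alpha-(3-b)z\bigr),\qquad
(v,l)=\bigl(\varpi_2-\varpi_i,\ \alpha_i-bz\bigr).
\]
In each case $\alpha_2(v)=1$. Every positive root takes the value $0$ or $1$ at
$v$, with one exception: $\tilde\alpha(v)=2$ in the first case, and
$\alpha_i(v)=-1$ in the others. By (M2) and (M3), $l\,t_v\eta\in M_3$.

The translation $t_v$ carries the hyperplane of $\rho_2$ to the hyperplane
$H=\{\alpha_2=(2-b)z\}$ of $\rho_3$. It carries the function $\pi_{\alpha_2}$
of $M_2$ to $\alpha_2-(b+1)z$ times that of $M_3$, and this factor equals
$(1-2b)z$ on $H$. Hence
\[
\rho_3(l\,t_v\eta)=(1-2b)z\cdot l\cdot\frac{t_vB}{B}\Big|_H .
\]
In the first case, $t_vB/B=(\mu-(b+1)z)/(\mu-z)$, and $l=\mu-z$ on $H$. In the
other cases, $t_vB/B=\alpha_i/(\alpha_i-bz)$. So $\rho_3(M_3)$ contains
$z(\mu-(b+1)z)$ and the three products $z\alpha_i$. On $H$ we have
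\[
\mu-(b+1)z-\alpha_1-\alpha_3-\alpha_4=(1-2b)z,
\]
and $1-2b\ne0$. This proves the claim.

\medskip
\textit{Step 4: descent.} Suppose that $\theta\in M_3$ is homogeneous and
$\rho_3(\theta)=z^r$ with $r\ge1$. Then $\bar\theta\in G'$. By Step 2, there is
$\theta'\in M'$ with $\theta-\theta'=z\theta_1$ and $\theta_1\in M_3$. Then
$\rho_3(\theta_1)=z^{r-1}$. Starting from Step 3, we reach an element with
$\rho_3=1$. Its restriction has degree $d$ and does not lie in $G'$. Together
with $P'$ it spans $P_3(\Phi)$, which generates $G_3$.
\end{proof}

\noindent
\textit{Proof of Theorem \ref{key}.} Combine Propositions \ref{upper},
\ref{typeA} and \ref{typeD}. \qed
\medskip

\noindent
\textit{Proof of Theorem \ref{main}.} By \eqref{dual}, the module $D_0^{j,3}$
and its dual are $M_3(j+3)$ and $M_3(-j-1)$. Both parameters are admissible for
$j\ge-1$. By Theorem \ref{key} and Corollary \ref{betti}, both modules have
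linear resolutions with the stated Betti numbers. Their generators lie in
degrees $h(j+3)-2$ and $-h(j+1)-2$, which differ by $h(2j+4)$. This gives the
two resolutions, and hence parts (i), (ii) and (iv) of Conjecture \ref{conj}
for $k=3$.

The last Betti number is $\nu-N+\ell=N(h-5)/3+\ell$. It is $0$ for $A_2$, it is
$1$ for $A_3$, and it is positive when $h\ge5$. This proves (iii). In rank one
the modules are free and the conjecture is trivial. \qed
\medskip

\noindent
\textit{Proof of Theorem \ref{sharp}.} Put $b=j+k$ and $d=6b+1-k$. The map
$\rho_k$ of Lemma \ref{rho} is nonzero, and it kills all elements of degree
less than $d$. So $M_k$ has a minimal generator of degree at least $d$. It
suffices to find a nonzero element of degree $d-1$.

Lift $\zeta$, which has degree $6b-5$, to the module with intervals $[-1,1]$.
Translate it by $v=\varpi_1+\varpi_3+\varpi_4$. We have $\alpha_2(v)=0$, and
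all other positive roots take the value $1$, $2$ or $3$ at $v$. So
multiplication by $\alpha_2-bz$ gives an element of $M_4$ that restricts to
$\alpha_2\zeta$. Apply $(t_{\varpi_1}-1)/z$ to it $k-4$ times. We obtain an
element of $M_k$ of degree $6b-k=d-1$, with restriction
$\pm\alpha_2\,\p_{\varpi_1}^{k-4}\zeta$. This is not zero, because
$\zeta(\alpha_1)$ is a nonzero polynomial divisible by $\alpha_1^{2b-1}$, and
$2b-1\ge k-4$. \qed

\end{document}
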